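\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Hyp}{\mathbb{H}^3}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\sys}{\mathrm{sys}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\K}{\mathrm{Kiss}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Large kissing number via cusp excursions]
{Hyperbolic 3-manifolds with large kissing number via cusp excursions}
\author{Claude}
\date{Autonomous unpublished manuscript}

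\begin{abstract}
We give a short elementary proof of a theorem of D\'oria and Murillo on
non-compact finite volume hyperbolic $3$-manifolds with many systoles. The
argument counts the visits of the systoles to the cusps, and needs neither
class numbers nor spectral theory. It yields manifolds $M_i$ with kissing
number at least a constant multiple of $\vol(M_i)^{4/3}/\log(\vol(M_i))$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a hyperbolic manifold $M$ of finite volume, and write $\sys(M)$ for
the least length of a closed geodesic in $M$. An oriented closed geodesic of
this length will be called a \emph{systole}. The \emph{kissing number} $\K(M)$
counts the systoles, or equivalently their free homotopy classes. Its largest
possible size for a given volume is recorded by
\[
K_n(v)=\sup\{\K(M)\mid M\text{ hyperbolic},\ \dim M=n,\ \vol(M)\le v\}.
\]

We first recall what is known about this function. Schmutz Schaller \cite{S97}
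found congruence surfaces with at least $\mathrm{area}^{4/3-\varepsilon}$
systoles. Upper bounds of order $v^2/\log v$ were proved by Parlier
\cite{Par13} and Fanoni--Parlier \cite{FP15} for surfaces, and by Fortier
Bourque--Petri \cite{BP22} for closed manifolds of any dimension. In dimension
$3$, D\'oria and Murillo \cite[Thm.~1.1]{DM21} obtained non-compact manifolds of
arbitrarily large volume with at least a constant times
$\vol^{31/27}/\log(\vol)$ systoles. Their proof rests on Sarnak's asymptotic
formula for averages of class numbers \cite{Sar83}. Later D\'oria, Freire and
Murillo \cite{DFM24} reached the exponent $4/3$ with compact $3$-manifolds,
using the equidistribution of holonomy proved by Sarnak and Wakayama
\cite{SW99}. Both of these inputs come from the Selberg trace formula. We refer
to \cite{Mur26} for a recent survey.

The purpose of this article is to prove the theorem of \cite{DM21}, with the
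exponent of \cite{DFM24}, without any input of this kind.

\begin{theorem}\label{thm:main}
There are a constant $\kappa>0$ and non-compact finite volume hyperbolic
$3$-manifolds $M_i$, with $\vol(M_i)\to\infty$, for which
\[
\K(M_i)\ \ge\ \kappa\,\frac{\vol(M_i)^{\frac43}}{\log(\vol(M_i))}
\ \ge\ \kappa\,\frac{\vol(M_i)^{\frac{31}{27}}}{\log(\vol(M_i))}.
\]
Consequently
$\limsup_{v\to\infty}\frac{\log(K_3(v))}{\log(v)}\ge\frac43>\frac{31}{27}$.
\end{theorem}

\begin{remark}
The proof also determines $\sys(M_i)$ up to a bounded error, and it bounds
$K_3(v)$ from below for every large $v$ (see Corollary \ref{cor:final}).
\end{remark}

The earlier proofs count conjugacy classes in an arithmetic group, and then
multiply them by means of the deck group, which requires control of the
stabilizers. We estimate instead the \emph{total length} of the systoles, and
we only measure the part of it that lies in the cusps. There, two arcs can be
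told apart by looking at their endpoints, so we never have to decide whether
two matrices are conjugate. The arcs come from the roots of a quadratic
congruence. This congruence is linear in the trace, and the pigeonhole
principle provides a trace with many roots.

Several of the ideas are borrowed. That a matrix $A$ of trace $t$ produces a
systole $-A^2$ at level $t$ is the mechanism behind Schmutz Schaller's surfaces
(see \cite{S97} and \cite[Sec.~5]{Mur26}). Selecting the level by averaging is
done in \cite{DM21,DFM24}, and our restriction on the argument of $t$ plays the
role of the restriction on holonomy in \cite{DFM24}. For the modular surface,
the relation between roots of quadratic congruences and high arcs of closed
geodesics is classical, and is exploited by Marklof and Welsh \cite{MW23}. In
the same setting, Bourgain and Kontorovich \cite{BK17} pass from a count of
matrices of given trace to a count of geodesics. Our contribution is to show
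that a count of this elementary type replaces the theorems of \cite{Sar83} and
\cite{SW99} in the non-compact case.

Section \ref{sec:hyp} collects the textbook facts that we use. We construct and
count the arcs in Section \ref{sec:cong}, identify the systoles in Section
\ref{sec:sys}, and prove Theorem \ref{thm:main} in Section \ref{sec:proof}.
Throughout, $f\ll g$ and $g\gg f$ mean that $f\le Cg$ for an absolute constant
$C>0$.

\section{Hyperbolic geometry}\label{sec:hyp}

\subsection{Hyperbolic 3-space}
We work in $\Hyp=\{(z,h)\mid z\in\mathbb{C},\ h>0\}$ with the metric
$(|dz|^2+dh^2)/h^2$, and we call $h$ the \emph{height}. The group
$\SL_2(\mathbb{C})$ acts by isometries, and the image of $(z,h)$ under
$\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ has height
\begin{equation}\label{eq:height}
\frac{h}{|cz+d|^2+|c|^2h^2}
\end{equation}
(see \cite[Ch.~1]{EGM98}).

\subsection{Length and trace}
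Let $B\in\SL_2(\mathbb{C})$ have eigenvalues $\lambda^{\pm1}$ with
$|\lambda|\ge1$, and put $\ell(B)=2\log|\lambda|$. The matrix $B$ is
\emph{loxodromic} when $\ell(B)>0$. In that case it translates by $\ell(B)$
along its \emph{axis}, the geodesic running from its repelling to its
attracting fixed point. The oriented closed geodesics of a manifold
$\Gamma\backslash\Hyp$ are the projections of the axes of the loxodromic
elements $B\in\Gamma$, and their lengths are the numbers $\ell(B)$.

Since $|\tr(B)\pm2|=|\lambda\pm1|^2/|\lambda|$, the parallelogram law gives the
known identity (cf.\ \cite[Sec.~2.3]{DM21})
\begin{equation}\label{eq:length}
|\tr(B)-2|+|\tr(B)+2|=2\left(|\lambda|+|\lambda|^{-1}\right)
=4\cosh\left(\frac{\ell(B)}{2}\right).
\end{equation}

\subsection{A cusp}\label{sec:cusp}
From now on $\OO=\mathbb{Z}[\sqrt{-2}]$. Its elements other than $0,\pm1$ have
modulus at least $\sqrt2$, and $\OO/c\OO$ has $|c|^2$ elements for $c\neq0$.
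Every complex number is within distance $\sqrt3/2<1$ of $\OO$. Thus $\OO$ is
Euclidean, and each residue class modulo $c$ meets each disc of radius $|c|$.

The Bianchi group $G=\PSL_2(\OO)$ is discrete, and $G\backslash\Hyp$ is
non-compact of finite volume $v_0$ (see \cite[Ch.~7]{EGM98}). The elements of
$G$ with $c=0$ are the translations $(z,h)\mapsto(z+b,h)$ with $b\in\OO$. By
\eqref{eq:height}, all other elements send $\{h\ge1\}$ into $\{h\le1\}$. For the
open horoball $H=\{h>1\}$ this has two consequences:
\begin{enumerate}
\item[(a)] $G$ acts freely on $G\cdot H$, and the quotient is
$\mathcal{C}=\OO\backslash H$;
\item[(b)] no point of height $1$ belongs to $G\cdot H$.
\end{enumerate}

\section{Quadratic congruences and loxodromic elements}\label{sec:cong}

By a \emph{pair} we mean $(c,a)$ with $c\in\OO\setminus\{0\}$ and
$a\in\OO/c\OO$. It is \emph{coprime} if $a$ is invertible modulo $c$.

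\begin{definition}
An element $t\in\OO$ is \emph{admissible} if $\re(t^2)\ge12$. For such $t$, let
$r(t)$ be the number of pairs $(c,a)$ with
\begin{equation}\label{eq:cong}
a(t-a)\equiv1\pmod c\qquad\text{and}\qquad|c|\le|t|/5.
\end{equation}
\end{definition}

\subsection{From roots to arcs}
Each solution of \eqref{eq:cong} gives an axis that enters $H$.

\begin{lemma}\label{lem:arcs}
Let $t$ be admissible. There are $r(t)$ oriented open arcs in $H$, no two of
which differ by a translation in $\OO$, such that each one has length greater
than $1$, has both endpoints at height $1$, and runs along the axis of a matrix
of trace $t$ in $\SL_2(\OO)$.
\end{lemma}

\begin{proof}
As $|t|>2$, we can write $t=\lambda+\lambda^{-1}$ with $|\lambda|>1$. Given a
solution of \eqref{eq:cong}, choose a representative $a\in\OO$ and put
\[
A=\begin{pmatrix}a&\frac{a(t-a)-1}{c}\\[2pt] c&t-a\end{pmatrix}\in\SL_2(\OO).
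\]
The axis of $A$ is the semicircle from $z_-=(a-\lambda)/c$ to
$z_+=(a-\lambda^{-1})/c$. Since $|t|^2\ge12$, we have
$|\lambda-\lambda^{-1}|^2=|t^2-4|\ge\frac23|t|^2>\frac{16}{25}|t|^2$. Hence the
radius of the semicircle is
\[
\frac{|\lambda-\lambda^{-1}|}{2|c|}\ge\frac{2|t|}{5|c|}\ge2.
\]
Its intersection with $H$ climbs from height $1$ to height at least $2$ and
comes back, so it has length at least $2\log2>1$. Finally, this oriented arc,
known up to translation in $\OO$, determines $c$ through
$z_+-z_-=(\lambda-\lambda^{-1})/c$, and then determines $a=cz_-+\lambda$ modulo
$c$.
\end{proof}

\subsection{A trace with many roots}
Let $\Phi(x)$ be the number of coprime pairs with $|c|\le x$. The next estimate
is classical, and we include a proof.

\begin{lemma}\label{lem:coprime}
For $x\ge1$ we have $\Phi(x)\gg x^4$.
\end{lemma}

\begin{proof}
The number of all pairs with $|c|\le x$ is $S(x)=\sum_{0<|c|\le x}|c|^2$. As
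$\OO$ is a lattice in the plane, $S(x)\ll x^4$ for all $x>0$, and $S(x)\gg x^4$
for $x\ge1$. Extracting a greatest common divisor $\delta$, we can write any
pair as $(\delta c,\delta a)$ with $(c,a)$ coprime. Moreover $\Phi(x/|\delta|)$
is bounded both by $\Phi(x)$ and by $S(x/|\delta|)$. Summing over
$\delta\in\OO\setminus\{0\}$, we get
\begin{align*}
x^4\ll S(x)\le\sum_\delta\Phi(x/|\delta|)
&\le\sum_\delta\Phi(x)^{\frac14}\,S(x/|\delta|)^{\frac34}\\
&\ll\Phi(x)^{\frac14}\,x^3\sum_\delta|\delta|^{-3}.
\end{align*}
The last series converges, so $\Phi(x)^{1/4}\gg x$.
\end{proof}

\begin{proposition}\label{prop:trace}
For each integer $i\ge1$ there is an admissible $t_i$ with $5i\le|t_i|\le7i$
and $r(t_i)\gg|t_i|^2$.
\end{proposition}

\begin{proof}
The disc $|t-6i|\le i$ in the complex plane, centered at the real number $6i$,
contains at most $(2i+1)^2\le9i^2$ points of $\OO$. Each of them satisfies
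$5i\le|t|\le7i$ and $\re(t^2)\ge(5i)^2-i^2\ge12$. Given a coprime pair $(c,a)$
with $|c|\le i$, the class of $a+a^{-1}$ modulo $c$ has a representative $t$ in
this disc, and then $(c,a)$ satisfies \eqref{eq:cong} for this $t$. So some $t$
in the disc has $r(t)\ge\Phi(i)/(9i^2)$, and Lemma \ref{lem:coprime} gives
$r(t)\gg i^2\gg|t|^2$.
\end{proof}

\section{Principal congruence subgroups and their systoles}\label{sec:sys}

For admissible $t$, let $\Gamma(t)$ be the kernel of the reduction map
$\SL_2(\OO)\to\SL_2(\OO/t\OO)$, and put $M(t)=\Gamma(t)\backslash\Hyp$.

\begin{proposition}\label{prop:systole}
The group $\Gamma(t)$ acts freely on $\Hyp$; in particular
$-\Id\notin\Gamma(t)$. The axis of any $A\in\SL_2(\OO)$ of trace $t$ projects to
a systole of $M(t)$, and
\begin{equation}\label{eq:sys}
|t|^2\le4\cosh\left(\frac{\sys(M(t))}{2}\right)\le2|t|^2.
\end{equation}
In particular, $\sys(M(t))\le4\log|t|$.
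\end{proposition}

\begin{proof}
Write $B\in\Gamma(t)$ as $B=\Id+tX$, and let $k=\det(X)\in\OO$. From
$1=\det(B)=1+t\,\tr(X)+kt^2$ we obtain $\tr(B)=2-kt^2$. If $k=0$, then $B$ is
parabolic or the identity. In general, \eqref{eq:length} gives
\[
4\cosh(\ell(B)/2)=f(k),\qquad\text{where}\quad f(k)=|kt^2|+|kt^2-4|.
\]
Admissibility implies $|t^2-4|\le|t|^2\le|t^2+4|$, so that
\[
4<|t|^2\le f(1)\le2|t|^2\le f(-1).
\]
For $k\neq0,\pm1$ we have $f(k)\ge2\sqrt2\,|t|^2-4\ge2|t|^2$. Hence every $B$
with $k\ne0$ is loxodromic, which shows that the action is free, and among
these elements those with $k=1$ have the least translation length.

If $\tr(A)=t$, the Cayley--Hamilton theorem gives $-A^2=\Id-tA$. This matrix
lies in $\Gamma(t)$, has $k=\det(-A)=1$, and has the same axis as $A$. Thus this
axis projects to a systole, and $4\cosh(\sys(M(t))/2)=f(1)$. This proves
\eqref{eq:sys}, and the last assertion follows from $e^x\le2\cosh(x)$.
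\end{proof}

Let $m(t)$ be the index of the image of $\Gamma(t)$ in $G$. Then $M(t)$ is a
non-compact hyperbolic $3$-manifold of volume $v_0\,m(t)$.

\begin{lemma}\label{lem:index}
Let $q(t)$ be the number of residue classes modulo $t$ of first columns of
matrices in $\SL_2(\OO)$. Then $2m(t)=|t|^2q(t)$. In particular,
$|t|\le m(t)\le|t|^6$.
\end{lemma}

\begin{proof}
Since $-\Id\notin\Gamma(t)$, the image of $\SL_2(\OO)$ modulo $t$ has order
$2m(t)$. Under this group the column $\binom10$ has an orbit of size $q(t)$,
and its stabilizer consists of the $|t|^2$ upper unitriangular matrices. The
inequalities follow from $1\le q(t)\le|t|^4$ and $|t|>2$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

It remains to add up the lengths of the arcs of Section \ref{sec:cong} inside
$M(t)$.

\begin{proposition}\label{prop:total}
If $t$ is admissible, then
\[
\K(M(t))\cdot\sys(M(t))\ge m(t)\,r(t).
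\]
\end{proposition}

\begin{proof}
Let $U\subset M(t)$ be the image of $G\cdot H$. By (a) of Section
\ref{sec:cusp}, the map $U\to\mathcal{C}$ is a covering of degree $m(t)$.
Parametrize each arc $\alpha$ of Lemma \ref{lem:arcs} by arc length from its
initial point. These arcs project to $r(t)$ distinct paths in $\mathcal{C}$,
which lift to $m(t)r(t)$ distinct paths in $U$. We call the lifts
\emph{excursions}.

Each excursion is the projection of $g\alpha$ for some $g\in G$ and one of the
arcs $\alpha$. If $\alpha$ runs along the axis of $A$, then $g\alpha$ runs along
the axis of $gAg^{-1}$, which also has trace $t$. By Proposition
\ref{prop:systole}, the excursion runs along a systole
$\gamma\colon\mathbb{R}/L\mathbb{Z}\to M(t)$, where $L=\sys(M(t))$. It lies in
$U$, and by (b) its endpoints do not. It is therefore the restriction of
$\gamma$ to a connected component of $\gamma^{-1}(U)$.

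Distinct excursions along $\gamma$ thus occupy disjoint intervals of
$\mathbb{R}/L\mathbb{Z}$, each of length greater than $1$. So each of the
$\K(M(t))$ systoles carries at most $L$ of the $m(t)r(t)$ excursions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $t_i$ as in Proposition \ref{prop:trace}, and put $M_i=M(t_i)$ and
$m_i=m(t_i)$. Lemma \ref{lem:index} gives $m_i^{1/6}\le|t_i|\le m_i$. In
particular $\vol(M_i)=v_0m_i\to\infty$. By Propositions \ref{prop:total},
\ref{prop:systole} and \ref{prop:trace},
\[
\K(M_i)\ge\frac{m_i\,r(t_i)}{4\log|t_i|}
\gg\frac{m_i|t_i|^2}{\log|t_i|}\ge\frac{m_i^{4/3}}{\log(m_i)}.
\]
We substitute $m_i=\vol(M_i)/v_0$ and discard finitely many terms of the
sequence to obtain the theorem.
\end{proof}

\begin{corollary}[of the proof]\label{cor:final}
The manifolds $M_i$ satisfy
\[
\sys(M_i)=\frac23\log(\vol(M_i))+O(1).
\]
Moreover, $K_3(v)\gg v^{4/3}/\log(v)$ for all sufficiently large $v$.
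\end{corollary}

\begin{proof}
Represent each coprime pair with $|c|\le i$ by a column $\binom ac$ with
$|a|\le i$. These are first columns of matrices in $\SL_2(\OO)$, and they are
distinct modulo $t_i$ because $|t_i|>2i$. Hence $q(t_i)\ge\Phi(i)\gg i^4$, and
Lemma \ref{lem:index} gives $i^6\ll\vol(M_i)\le v_0(7i)^6$. On the other hand,
\eqref{eq:sys} gives $\sys(M_i)=4\log(i)+O(1)$, which proves the first claim.
For the second, let $i$ be the largest integer with $v_0(7i)^6\le v$. Then
$v\ll\vol(M_i)\le v$, and we apply the lower bound for $\K(M_i)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK17} J.~Bourgain and A.~Kontorovich,
\emph{Beyond expansion II: low-lying fundamental geodesics},
J. Eur. Math. Soc. \textbf{19} (2017); arXiv:1406.1366.

\bibitem{DFM24} C.~D\'oria, E.~M.~S.~Freire and P.~G.~P.~Murillo,
\emph{Hyperbolic manifolds with a large number of systoles},
Trans. Amer. Math. Soc. \textbf{377} (2024); arXiv:2210.00154.

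\bibitem{DM21} C.~D\'oria and P.~G.~P.~Murillo,
\emph{Hyperbolic 3-manifolds with large kissing number},
Proc. Amer. Math. Soc. \textbf{149} (2021); arXiv:2003.01863.

\bibitem{EGM98} J.~Elstrodt, F.~Grunewald and J.~Mennicke,
\emph{Groups acting on hyperbolic space},
Springer Monographs in Mathematics, Springer, 1998.

\bibitem{FP15} F.~Fanoni and H.~Parlier,
\emph{Systoles and kissing numbers of finite area hyperbolic surfaces},
Algebr. Geom. Topol. \textbf{15} (2015), 3409--3433.

\bibitem{BP22} M.~Fortier Bourque and B.~Petri,
\emph{Kissing numbers of closed hyperbolic manifolds},
Amer. J. Math. \textbf{144} (2022), 1067--1085.

\bibitem{MW23} J.~Marklof and M.~Welsh,
\emph{Fine-scale distribution of roots of quadratic congruences},
Duke Math. J. \textbf{172} (2023); arXiv:2105.02854.

\bibitem{Mur26} P.~G.~P.~Murillo,
\emph{On systole, kissing number, and volume of arithmetic manifolds},
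Commun. Math. \textbf{34} (2026), no.~2, Paper no.~13.

\bibitem{Par13} H.~Parlier,
\emph{Kissing numbers for surfaces},
J. Topol. \textbf{6} (2013), 777--791.

\bibitem{Sar83} P.~Sarnak,
\emph{The arithmetic and geometry of some hyperbolic three manifolds},
Acta Math. \textbf{151} (1983), 253--295.

\bibitem{SW99} P.~Sarnak and M.~Wakayama,
\emph{Equidistribution of holonomy about closed geodesics},
Duke Math. J. \textbf{100} (1999), 1--57.

\bibitem{S97} P.~Schmutz Schaller,
\emph{Extremal Riemann surfaces with a large number of systoles},
in Extremal Riemann surfaces (San Francisco, CA, 1995),
Contemp. Math. \textbf{201}, Amer. Math. Soc., 1997.

\end{thebibliography}

\end{document}
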